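\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZd}{{\mathbb{Z}^d}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\op}[1]{\mathsf{#1}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Factors of limit sets of cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit set of a cellular automaton is the subshift of the configurations that can occur arbitrarily late. Which subshifts arise in this way has been asked since the 1980s. We answer this question completely up to factor maps. A one-dimensional subshift is a factor of a limit set if and only if it is effectively closed, is chain transitive and contains a uniform configuration, and it is then even a retract of a limit set. The proof rests on a simulation theorem, valid in every dimension and on every infinite finitely generated group: one automaton can carry out any computable backward composition of automata of unbounded radii, however its initial configuration is corrupted.
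\end{abstract}

\section{Introduction}

A cellular automaton (CA for short) updates all the cells of $\ZZd$ at once, by applying one local rule around each of them. It can be studied as a dynamical system or as a parallel computer. The two points of view meet in its \emph{limit set}, the set of configurations that can still be observed after any number of steps \cite{Wol84,CPY89}.

Limit sets are subshifts, and a central problem about them is to determine which subshifts they can be \cite{Hur87,Maa95,FK07,BGK11,Bal15}; see also \cite[Section~16]{Boy08}. In dimension~$1$, three necessary conditions are classical: a limit set is effectively closed, is chain transitive and contains a uniform configuration \cite{FK07}. They are not sufficient, since Maass \cite{Maa95} proved that the even shift is not a limit set.

The positive results are of two kinds. Some realize particular sofic shifts, such as the mixing shifts of almost finite type with a receptive fixed point \cite{Maa95}. Others realize a measure of complexity. Hurd \cite{Hur90} obtained every language with recursively enumerable complement from the language of a limit set, by intersecting it with a regular language and applying a homomorphism. Borello, Cervelle and Vanier \cite{BCV14} showed that the Turing degrees of any effectively closed set with a computable point are those of some limit set. Results of this second kind encode the given object, and do not prescribe the dynamics of the shift. Large classes of subshifts have been realized as $\mu$-limit sets or as generic limit sets \cite{BDPST15,ENT23}, but there only typical initial configurations have to be controlled.

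For multidimensional subshifts of finite type, the analogous problem on subactions received a clean answer when it was posed up to factor maps \cite{Hoc09,DRS12,AS13}. We show that this also happens for limit sets, and that no additional dimension is needed. Up to a factor map, the three classical conditions are the only ones.

\begin{maintheorem}\label{thm:one}
For a subshift $X\subseteq B^\ZZ$, the following are equivalent.
\begin{enumerate}
\item $X$ is a factor of the limit set of a one-dimensional CA.
\item $X$ is a retract of the limit set of a one-dimensional CA.
\item $X$ is effectively closed, is chain transitive and contains a uniform configuration.
\end{enumerate}
\end{maintheorem}

Here \emph{retract} means that $X$ is contained in the limit set, and that a letter-to-letter map fixing $B$ sends the whole limit set onto $X$. The theorem applies for instance to every transitive effectively closed subshift with a uniform configuration. It follows from a characterization that holds in all dimensions.

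\begin{maintheorem}\label{thm:all}
For $d\geq1$ and a subshift $X\subseteq B^\ZZd$, the following are equivalent.
\begin{enumerate}
\item $X$ is a factor of the limit set of a $d$-dimensional CA.
\item $X$ is a retract of the limit set of a $d$-dimensional CA.
\item There is a computable sequence $(H_n)_{n\in\NN}$ of CAs on an alphabet $A\supseteq B$, of arbitrary radii, such that
\[
X=\bigcap_{n\in\NN}H_0\circ H_1\circ\dots\circ H_n\bigl(A^\ZZd\bigr).
\]
\end{enumerate}
\end{maintheorem}

Two ideas of the construction come from earlier work. A firing squad with an infinite history, which releases data inherited from the past, is due to Kari \cite{Kar94}; see also \cite{GR10,GMT10}. A computation laid out backwards in time, so that it ends at a marked moment, is used in \cite{BCV14}. These constructions destroy faulty regions with a spreading state, which we cannot afford. Our main tool is instead a countdown that no fault can interrupt.

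Section~\ref{prelim} contains the definitions and the easy implications. Section~\ref{requirements} explains what the construction has to achieve, and Section~\ref{construction} carries it out and proves both theorems. In Section~\ref{beyond} we draw consequences in higher dimensions, show that the one-dimensional criterion has no direct analogue in the plane, and extend Theorem~\ref{thm:all} to groups.

\section{Preliminary definitions}\label{prelim}

Alphabets are finite. A \emph{configuration} over $A$ is an element of the \emph{full shift} $A^\ZZd$. It is \emph{uniform} if it is constant, and $\bar b$ denotes the uniform configuration of value $b$. Elements of $\ZZd$ are \emph{cells}, distances are measured in the maximum norm, and the \emph{neighbors} of a cell are the cells at distance at most~$1$. A \emph{pattern} is a map from a finite set of cells to $A$. A \emph{subshift} is the set of configurations in which no pattern of some given family appears. We write $L_n(X)$ for the set of patterns of support $[0,n)^d$ that appear in $X$.

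A subshift is \emph{effectively closed} if it can be defined by a recursively enumerable family of forbidden patterns. By compactness, the set of all patterns that do not appear in it is then recursively enumerable. For $X\subseteq B^\ZZ$, a word is \emph{$n$-admissible} if all its subwords of length $n$ are in $L_n(X)$. The subshift $X$ is \emph{chain transitive} if, for all $n$ and all $u,v\in L_n(X)$, some $n$-admissible word begins with $u$ and ends with $v$.

A \emph{block map} of radius $r$ is a map $H:A^\ZZd\to B^\ZZd$ for which $H(x)(v)$ is obtained by applying a fixed \emph{local rule} to the pattern of $x$ on $v+[-r,r]^d$. A \emph{cellular automaton} is a block map from a full shift to itself. A sequence of CAs is \emph{computable} if an algorithm gives their radii and local rules. The \emph{limit set} of a CA $\ca F$ on the alphabet $Q$ is
\[
\Omega(\ca F)=\bigcap_{t\in\NN}\ca F^t\bigl(Q^\ZZd\bigr).
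\]

A \emph{factor} of a subshift is its image under a block map. We call $X\subseteq B^\ZZd$ a \emph{retract} of $Y\subseteq Q^\ZZd$ if $B\subseteq Q$, $X\subseteq Y$, and some map $\pi:Q\to B$ that is the identity on $B$ satisfies $\pi(Y)=X$ when applied cell by cell. In this case $X$ is a factor of $Y$, and $Y\cap B^\ZZd=X$.

We use two consequences of compactness. If subshifts $Y_t$ decrease to $Y$, then $\psi(Y)=\bigcap_t\psi(Y_t)$ for every block map $\psi$, and for each $n$ we have $L_n(Y_t)=L_n(Y)$ once $t$ is large. The necessity of our conditions follows by standard arguments.

\begin{lemma}\label{lem:necessary}
A factor of a limit set satisfies condition~3 of Theorem~\ref{thm:all} and, when $d=1$, condition~3 of Theorem~\ref{thm:one}.
\end{lemma}
\begin{proof}
Let $X=\psi(\Omega(\ca G))$, where $\ca G$ has alphabet $Q$. The subshifts $Y_t=\psi\circ\ca G^t(Q^\ZZd)$ decrease to $X$. Let $A=B\cup Q$ and let $\kappa:A\to Q$ be the identity on $Q$. With $H_0=\psi\circ\kappa$ and $H_n=\ca G\circ\kappa$ for $n\geq1$, the image of $H_0\circ\dots\circ H_n$ is $Y_n$. This proves the first assertion.

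A pattern is absent from $X$ if and only if it is absent from some $Y_t$, which is decidable for each $t$. So $X$ is effectively closed. Every $Y_t$ contains one of the finitely many uniform configurations, hence so does $X$. Finally, any two words of $Y_t$ appear in a common configuration of $Y_t$, in either order, because their preimages can be concatenated. Taking $t$ with $L_n(Y_t)=L_n(X)$ gives chain transitivity.
\end{proof}

\section{Requirements of the construction}\label{requirements}

Given the sequence $(H_n)$, we want a CA that holds a hidden configuration, applies $H_n,H_{n-1},\dots,H_0$ to it in this order, and shows the result during a single step, which we call a \emph{flash}. The projection $\pi$ will send every cell that is not flashing to a fixed letter $0$. Since the initial configuration is arbitrary, we face the following constraints.
\begin{itemize}
\item A flash that occurs late must have gone through many of the maps $H_n$. A faulty region must not be able to wait for a long time and then start from a small $n$.
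\item Faults cannot be erased by a spreading state. Its front could reach a region during the flash. We would then see half of a configuration of $X$ next to a region of $0$'s, which in general is not in $X$.
\item Different regions will flash at different times. A region must learn where its boundary is while $n$ is still large, so that $H_n$ can repair the data there, and no new boundary may appear afterwards. A neighbor that has kept pace for a few instructions must therefore be bound to keep pace until the end.
\item The radii of the $H_n$ are unbounded, so each of them has to be broken into instructions taken from one finite set.
\end{itemize}

We separate the timing from the data. A first layer, which never reads the data, delivers instructions to each cell at shorter and shorter intervals, so that the length of an interval determines the time left before the flash. A second layer executes these instructions.

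\section{The construction}\label{construction}

\subsection{Self-dividing segments}\label{segments}

Fix a finite set $I$ of \emph{instructions}, containing an idle instruction $\op{nop}$, and a computable sequence $\iota_1,\iota_2,\dots$ in $I\setminus\{\op{nop}\}$. We build a one-dimensional CA $\ca C$ from a Turing machine and a firing squad.

\paragraph{The machine.}
The machine $M$ starts on square $0$ of a blank tape indexed by $\NN$, and never tries to leave the tape. Some of its control states \emph{announce} an instruction, and squares may be \emph{marked}. We require the following.
\begin{itemize}
\item For each $\ell\geq2$, $M$ eventually tries to enter square $\ell$. At its first attempt, it announces an instruction if and only if $\ell$ is a power of~$2$.
\item If $\ell=2^k$, then square $\ell/2$ is at that moment the only marked one. We denote the announced instruction by $a_k$.
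\item Deleting the $\op{nop}$'s from $a_1,a_2,\dots$ leaves $\iota_1,\iota_2,\dots$
\end{itemize}
To obtain $M$, let it generate the sequence $(\iota_j)$ in a workspace that initially has two squares. Whenever it has produced a term or lacks space, it moves the mark to the first square of the right half of the workspace. It then steps out to the right, announcing this term or $\op{nop}$ respectively, and doubles the workspace before resuming. Let $m_k$ be the number of steps of $M$ up to and including its first attempt to enter square $2^k$. This sequence is increasing.

\paragraph{The squad.}
We use a solution of the firing squad problem \cite{Wak66,Balz67}. This is a nearest-neighbor rule on finite rows of cells, with states \emph{quiescent}, \emph{general} and \emph{fire} among others. A quiescent cell stays quiescent when the cells next to it are quiescent. In a row of $\ell\geq2$ cells, with a general at the first cell and all other cells quiescent, every cell enters the state fire for the first time after exactly $2\ell-2$ steps. We assume nothing about the other initial rows.

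\paragraph{The states.}
The CA $\ca C$ has two \emph{special} states, $\op{flash}$ and $\op{inert}$, both of which always become $\op{inert}$. An \emph{ordinary} state has four components:
\begin{itemize}
\item two wall bits, one for each side of the cell, which are never cleared;
\item a tape symbol of $M$;
\item a squad component, which is either \emph{unarmed}, or \emph{armed} with a state of the squad, an instruction and a direction;
\item a head component, which is $\rightarrow$, $\leftarrow$, or one of finitely many \emph{heads}.
\end{itemize}
There is a \emph{wall} between two adjacent cells if one of them is special or has the corresponding bit set. A \emph{segment} is a maximal interval of cells, finite or not, with no wall inside.

Each step begins by putting a wall between any two adjacent cells of a segment whose head components are not of one of the forms
\[
\rightarrow\rightarrow,\qquad \rightarrow h,\qquad h\leftarrow,\qquad \leftarrow\leftarrow,
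\]
where $h$ is a head. Every segment then contains at most one head. A head that moves leaves behind it an arrow pointing to itself, and none of the rules below creates another kind of pair inside a segment. So this operation only affects the initial configuration, and we regard it as done at time~$0$.

An unarmed cell stays unarmed, and a cell in the state fire becomes unarmed. Any other armed cell keeps its instruction and direction and follows the squad rule, mirrored if its direction is left. It reads a wall as the end of the row and an unarmed cell as quiescent. The actions of the head take precedence over these rules. A cell \emph{ticks} $a$ at time $t$ if it is then in the state fire with instruction $a$. It \emph{flashes} if it is in the state $\op{flash}$.

\paragraph{The head.}
A head has a fixed direction, left or right, which defines ``ahead'' and ``behind''. It is either halted for ever or in one of seven phases.
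\begin{enumerate}
\item \emph{Clean.} It blanks the tape symbol of its cell, disarms the cell and moves forward. If there is a wall ahead, it passes to phase~2 instead of moving.
\item \emph{Return.} It moves backward. If there is a wall behind, it passes to phase~3 instead.
\item \emph{Compare.} It halts, unless the cell behind it holds a head of the opposite direction in phase~3. In that case the comparison \emph{succeeds}. If there is a wall ahead, its cell then enters the state $\op{flash}$. If not, the head passes to phase~4, in the initial state of $M$.
\item \emph{Compute.} It performs one step of $M$, forward playing the role of right. A step that would cross a wall is not performed. If this wall is ahead and $M$ announces $a$, the head memorizes $a$ and passes to phase~5; otherwise it halts.
\item \emph{Arm.} It arms its cell with the quiescent state, the instruction $a$ and its own direction, and moves backward. If there is a wall behind, it uses the state general instead, and passes to phase~6 without moving.
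\item \emph{Wait.} It stays in place. If its cell ticks, it passes to phase~7.
\item \emph{Split.} On an unmarked cell it moves forward, or halts if there is a wall ahead. On a marked cell it halts if there is a wall behind. Otherwise it builds a wall there and is replaced by two \emph{new} heads in phase~1, on the two cells adjacent to this wall and directed away from it.
\end{enumerate}
A head modifies only its own segment, and it looks outside only in phase~3. A comparison can succeed only across a wall, so only segments of length~$1$ flash.

Set $u_0=3$, $T_0=0$ and, for $k\geq1$,
\[
u_k=5\cdot2^k-1+m_k,\qquad v_k=2^{k-1}+2,\qquad T_k=T_{k-1}+v_k+u_{k-1}.
\]
The differences $T_k-T_{k-1}$ are strictly increasing. We say that a cell performs a \emph{countdown from $k$ ending at time $t$} if it ticks $a_j$ at time $t-T_j$ for $1\leq j\leq k$, has no other tick from time $t-T_k$ on, and flashes at time $t$. The next two lemmas hold in every orbit of $\ca C$.

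\begin{lemma}\label{lem:split}
Suppose that a segment splits, the new heads appearing at time $s$. If its two parts have the same length $2^k$, with $k\geq0$, then all its cells perform a countdown from $k$ ending at time $s+u_k+T_k$, and they make no other tick once a new head has armed them. In all other cases, neither part ever splits or flashes, and the new heads never arm a cell.
\end{lemma}
\begin{proof}
In a part of finite length $\ell$, phases 1 and 2 last $\ell$ steps each. At time $s+2\ell$ the head is in phase~3 next to the new wall, and its part is blank and unarmed. In an infinite part the head stays in phase~1. So unless the two lengths are finite and equal, any head that reaches phase~3 halts there.

If both lengths equal $\ell$, both comparisons succeed. For $\ell=1$ the two cells flash at time $s+3$, as claimed. If $\ell$ is not a power of~$2$, both heads halt in phase~4.

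Let $\ell=2^k$ with $k\geq1$. Phase~4 lasts $m_k$ steps and yields $a_k$. Phase~5 lasts $\ell$ steps, during which the cells already armed stay quiescent. Each part is then an initial row for the squad, so all its cells tick $a_k$, for the first time since they were armed, at time
\[
s+2\ell+1+m_k+\ell+(2\ell-2)=s+u_k.
\]
They are unarmed one step later. Each head takes one step to enter phase~7, $\ell/2$ steps to reach the mark and one step to split. Thus both parts are cut into halves of length $2^{k-1}$, with new heads at time $s+u_k+v_k$. By induction, a countdown from $k-1$ follows, and it ends at time $s+u_k+v_k+u_{k-1}+T_{k-1}=s+u_k+T_k$.
\end{proof}

\begin{lemma}\label{lem:countdown}
For every $k\geq1$ the following hold.
\begin{itemize}
\item[(a)] From some initial configuration, all cells perform a countdown from $k$ ending at the same time, and make no other tick.
\item[(b)] A cell that ticks at the four times $t-T_{k+3}$, $t-T_{k+2}$, $t-T_{k+1}$, $t-T_k$, and at no time between them, flashes at time $t$.
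\item[(c)] There is an integer $\tau_k$, independent of the orbit, such that a cell that flashes at a time $t\geq\tau_k$ performs a countdown from $k$ ending at time $t$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Cut the line into unarmed segments of length $2^{k+1}$, each with a head in phase~7 about to split it in the middle, and apply Lemma~\ref{lem:split}.

(b) Between two ticks of a cell, some head must arm it. A head present at time~$0$ arms each cell at most once, because its phase never decreases and it only moves backward in phase~5. Hence a cell ticks at most twice before a new head arms it. By Lemma~\ref{lem:split}, applied to the segment containing the cell at time~$0$, all its later ticks belong to one countdown.

In particular, the last two of the four given ticks are consecutive ticks of a countdown. They occur at times $t'-T_{j+1}$ and $t'-T_j$, where $t'$ is the time of the flash. Then $T_{j+1}-T_j=T_{k+1}-T_k$, so $j=k$ and $t'=t$.

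(c) Let $N$ be the number of states. We first show that if a finite segment $J$ of the configuration at time~$0$ ever splits or flashes, then it does so by time $N^{|J|}$. Any comparison made by its head before this event has succeeded. Up to the event, the content of $J$ therefore follows the rule in which all comparisons succeed, and this rule does not depend on the cells outside $J$. The content of $J$ cannot repeat before the event, since the event would then never occur. This gives the bound.

Now let a cell flash at time $t$, and let $J$ be its segment at time~$0$. If $|J|=1$, then $t\leq N$. Otherwise $J$ splits, and by Lemma~\ref{lem:split} its length is $2^{j+1}$ for some $j$. The cell flashes only once, so it performs a countdown from $j$ ending at time $t$, and
\[
t\leq N^{2^{j+1}}+u_j+T_j.
\]
Take $\tau_k$ larger than $N$ and than these bounds for all $j<k$. Then $t\geq\tau_k$ forces $j\geq k$, and a countdown from $j$ ends with a countdown from $k$.
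\end{proof}

\subsection{Backward composition driven by the countdown}\label{registers}

Let $X$ and $(H_n)$ satisfy condition~3 of Theorem~\ref{thm:all}, and let $Y_n$ be the image of $H_0\circ\dots\circ H_n$.

We may assume that there is a letter $0$ with $H_n(\bar0)=\bar0$ for all $n$. Indeed, consider the sequences of letters $(c_n)$ such that $H_n(\bar c_{n+1})=\bar c_n$ for all $n$. They form an effectively closed set, which is nonempty by compactness. It has at most $|A|$ elements, because $c_n$ determines all the earlier terms. Its elements are thus isolated, hence computable. Choose one, put $0=c_0$, and let $\theta_n$ exchange the letters $0$ and $c_n$. The CAs $\theta_n\circ H_n\circ\theta_{n+1}$ fix $\bar0$ and give the same sets $Y_n$. Note that $\bar0\in X$, so $0\in B$.

\paragraph{The instructions.}
A \emph{register} is a triple $(x,y,f)\in A\times A\times\{0,1\}$, made of a datum, a result and a flag. The set $I$ consists of $\op{nop}$ and the following instructions, for $e\in\{-1,0,1\}^d$ and $b\in A$, described by their effect at a cell $v$.
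\[
\begin{array}{ll}
\op{move}_e & x(v):=x(v+e)\\
\op{raise} & f(v):=1\\
\op{erode} & f(v):=\text{the minimum of $f$ over the neighbors of $v$}\\
\op{clear} & x(v):=0\ \text{ if } f(v)=0\\
\op{test}_b & f(v):=0\ \text{ if } x(v)\neq b\\
\op{write}_b & y(v):=b\ \text{ if } f(v)=1\\
\op{copy} & x(v):=y(v)
\end{array}
\]
Let $r_n$ be the radius of $H_n$ and $h_n$ its local rule. Put $\rho_n=r_0+\dots+r_n$ and $\rho_{-1}=0$. The \emph{program} $P_n$ is the following word over $I$.
\begin{enumerate}
\item $\op{raise}$, then $\rho_n$ times $\op{erode}$, then $\op{clear}$.
\item For each pattern $p$ of support $D=[-r_n,r_n]^d$ in turn:
\begin{itemize}
\item $\op{raise}$;
\item for each $u\in D$, at most $r_n$ moves whose vectors add up to $u$, then $\op{test}_{p(u)}$, then the opposite moves in reverse order;
\item $\op{write}_{h_n(p)}$.
\end{itemize}
\item $\op{copy}$, $\op{raise}$, $\op{write}_0$.
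\end{enumerate}
To \emph{run a program on} $U\subseteq\ZZd$ is to execute its instructions in order, each one simultaneously at all the cells of $U$, while the registers outside $U$ are held at $(0,0,0)$.

\begin{lemma}\label{lem:program}
Run $P_nP_{n-1}\cdots P_0$ on an arbitrary set $U$, from arbitrary registers on $U$. At the end, $(y,f)=(0,1)$ on $U$, and $x=H_0\circ\dots\circ H_n(z)$ on all of $\ZZd$ for some configuration $z$. If $U=\ZZd$, then $z$ is the initial value of $x$.
\end{lemma}
\begin{proof}
Let $V(\rho)$ be the set of cells at distance at most $\rho$ from the complement of $U$; it is empty if $U=\ZZd$. The first part of $P_n$ sets $x$ to $0$ on $V(\rho_n)$ and leaves it unchanged elsewhere. Call the result $z$.

Since $\rho_n\geq r_n$, the moves of the second part never carry a nonzero letter out of $U$. They therefore translate $x$ exactly, on all of $\ZZd$. So the flag of $v\in U$ survives the tests for $p$ if and only if $p$ is the pattern of $z$ around $v$. After $\op{copy}$ we thus have $x=H_n(z)$ on $U$.

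As $H_n(\bar0)=\bar0$, the configuration $H_n(z)$ vanishes on $V(\rho_n-r_n)=V(\rho_{n-1})$, which contains the complement of $U$. Hence $x=H_n(z)$ everywhere, and the first part of $P_{n-1}$ does not change $x$. The same argument now applies to $P_{n-1},\dots,P_0$ in turn. The last two instructions give $(y,f)=(0,1)$.
\end{proof}

\paragraph{The automaton.}
Let $(\iota_j)$ be the concatenation of the reversals of $P_0,P_1,P_2,\dots$, and let $\ca C$ be the CA of Section~\ref{segments} for this sequence. For each $n$ there is $k_n>n$ such that $a_{k_n}a_{k_n-1}\cdots a_1$, without its $\op{nop}$'s, is $P_nP_{n-1}\cdots P_0$.

We define a $d$-dimensional CA $\ca F$, whose alphabet $Q$ has two layers. On the first layer, each line parallel to the first axis runs its own copy of $\ca C$. The \emph{output} of a cell at a given time is the instruction it ticks, or silence. On the second layer, a cell either holds a register or is \emph{dead}, and it evolves as follows.
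\begin{itemize}
\item A dead cell stays dead.
\item A live cell dies if the output of one of its neighbors differs from its own.
\item Any other live cell executes its output, reading $(0,0,0)$ in its dead neighbors. If it is silent, it keeps its register.
\end{itemize}
Death has no effect on the first layer, so dead cells go on ticking and death does not spread.

We identify each $b\in A$ with the state $(\op{flash},(b,0,1))$. Let $\pi:Q\to A$ send each live flashing state $(\op{flash},(x,y,f))$ to $x$, and all other states to $0$. It is the identity on $A$.

\begin{lemma}\label{lem:lower}
$X\subseteq\Omega(\ca F)$.
\end{lemma}
\begin{proof}
Let $x\in X$ and $n\in\NN$, and write $x=H_0\circ\dots\circ H_n(z)$. Put on every line the configuration of Lemma~\ref{lem:countdown}(a) for $k_n$, and give each cell $v$ the register $(z(v),0,0)$. All cells always have the same output, so none dies. By Lemma~\ref{lem:program}, the configuration at the time of the flash is $x$. This time is at least $T_{k_n}\geq n$, so $x\in\ca F^n(Q^\ZZd)$.
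\end{proof}

\begin{lemma}\label{lem:upper}
For each $n$, we have $\pi(\ca F^t(Q^\ZZd))\subseteq Y_n$ for all large $t$.
\end{lemma}
\begin{proof}
Let $k=k_n+1$ and $t\geq\tau_{k+3}$, and fix any initial configuration. Let $\Gamma$ be the set of cells, dead or alive, that flash at time $t$. By Lemma~\ref{lem:countdown}(c), they all perform a countdown from $k+3$ ending at time $t$. Let $s=t-T_k+1$, and let $U$ be the set of cells of $\Gamma$ that are alive at time $s$.

Let $v\in U$ and let $w$ be a neighbor of $v$. As $v$ is alive at time $s$, the two cells had the same output at all earlier times. So $w$ satisfies the hypothesis of Lemma~\ref{lem:countdown}(b), and $w\in\Gamma$. This has two consequences. First, $v$ and its neighbors have the same output from time $s$ to time $t$, so $v$ is still alive at time $t$. Second, every neighbor of $v$ outside $U$ is dead from time $s$ on.

Between times $s$ and $t$, the cells of $U$ thus execute $a_{k_n},\dots,a_1$ simultaneously, and they read $(0,0,0)$ outside $U$. In other words, $P_n\cdots P_0$ is run on $U$. The live flashing cells at time $t$ are exactly those of $U$. So the image under $\pi$ of the configuration at time $t$ is the final value of $x$, extended by $0$ outside $U$. By Lemma~\ref{lem:program}, it belongs to $Y_n$.
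\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The implication $2\Rightarrow1$ is trivial, and $1\Rightarrow3$ is in Lemma~\ref{lem:necessary}. Under condition~3, the last two lemmas give $X\subseteq\Omega(\ca F)$ and
\[
X=\pi(X)\subseteq\pi(\Omega(\ca F))\subseteq\bigcap_nY_n=X.
\]
The states that $\pi$ sends outside $B$ do not occur in $\Omega(\ca F)$, so we may send them to $0$ instead. This proves condition~2.
\end{proof}

\subsection{The maps themselves}\label{maps}

It remains to find the sequence $(H_n)$ when only $X$ is given. Call $X\subseteq B^\ZZd$ an \emph{approximate retract} if, for every $n$, some CA $H$ on $B$ fixes every configuration of $X$ and satisfies $L_n(H(B^\ZZd))=L_n(X)$. We do not ask that $H$ depend computably on $n$.

\begin{lemma}\label{lem:search}
An effectively closed approximate retract is a retract of a limit set.
\end{lemma}
\begin{proof}
Say that a pattern is \emph{active} for a local rule if the rule, applied to it, changes its central letter. We construct CAs $H_0,H_1,\dots$ whose active patterns are all absent from $X$.

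Enumerate the patterns absent from $X$. Let $\Phi_n$ consist of the first $n$ of them (those found in $n$ steps), together with the active patterns of $H_0,\dots,H_{n-1}$. Search, over all local rules in parallel, for a CA $H_n$ whose image avoids $\Phi_n$ and whose active patterns are all absent from $X$. The first condition is decidable and the second is semi-decidable. The search ends, because $\Phi_n$ is a finite set of patterns absent from $X$ and $X$ is an approximate retract.

For $j<n$, the image of $H_n$ avoids the active patterns of $H_j$, so $H_j\circ H_n=H_n$. Hence $H_0\circ\dots\circ H_n=H_n$. The images of these maps all contain $X$, and each pattern absent from $X$ is absent from one of them. Their intersection is $X$, and Theorem~\ref{thm:all} applies.
\end{proof}

The next lemma is a form of the known fact that a mixing one-dimensional subshift of finite type with a uniform configuration is the image of an idempotent CA \cite{Boy83,Maa95,PS24}. We include a direct proof.

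\begin{lemma}\label{lem:repair}
A chain transitive subshift $X\subseteq B^\ZZ$ containing a uniform configuration $\bar0$ is an approximate retract.
\end{lemma}
\begin{proof}
Fix $n$. For each $u\in L_n(X)$, choose words $p(u)$ and $q(u)$ such that $p(u)u$ and $uq(u)$ are $n$-admissible, $p(u)$ begins with $0^n$ and $q(u)$ ends with $0^n$. By adding $0$'s we may give all these words the same length $m$.

Let $x\in B^\ZZ$. A cell $i$ is \emph{bad} if $x_{[i,i+n)}\notin L_n(X)$. The \emph{core} is the set of cells at distance more than $m+n$ from every bad cell. For each maximal interval $[i,j]$ of the core, write the block
\[
p\bigl(x_{[i,i+n)}\bigr)\;x_{[i,j+n)}\;q\bigl(x_{[j,j+n)}\bigr)
\]
on the cells of $[i-m,j+n+m)$, omitting $p$ or $q$ on a side where the interval is infinite. Two such intervals are separated by more than $2(m+n)$ cells, so the blocks are disjoint. Write $0$ on all other cells, and call the result $H(x)$.

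The letter written on a cell depends only on a bounded neighborhood, so $H$ is a CA. If $x\in X$, the core is $\ZZ$ and $H(x)=x$. In general each block is $n$-admissible and has $0^n$ at each of its finite ends. A subword of length $n$ of $H(x)$ thus lies inside a block or equals $0^n$, and in both cases it belongs to $L_n(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Again $2\Rightarrow1$ is trivial and $1\Rightarrow3$ is in Lemma~\ref{lem:necessary}. Lemmas~\ref{lem:repair} and~\ref{lem:search} give $3\Rightarrow2$.
\end{proof}

Chain transitivity is decidable for sofic shifts \cite{Kaz08}, and so is the presence of a uniform configuration. One can therefore decide whether a one-dimensional sofic shift is a factor of a limit set.

\section{Limit sets beyond dimension one}\label{beyond}

A letter is \emph{safe} for a subshift if writing it on any set of cells of a configuration of the subshift gives a configuration of the subshift. The second part of the next corollary is a version of Hurd's theorem \cite{Hur90} for subshifts, with no encoding.

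\begin{corollary}
Let $d\geq1$. Every nonempty effectively closed subshift on $\ZZd$ with a safe letter is a retract of a limit set. A subshift $Z\subseteq B^\ZZd$ is effectively closed if and only if $Z=\Omega(\ca F)\cap B^\ZZd$ for some $d$-dimensional CA $\ca F$.
\end{corollary}
\begin{proof}
Let $X$ have a safe letter. Let $H$ write this letter on every cube of side $n$ whose pattern is not in $L_n(X)$. It fixes the configurations of $X$, and all cubes of side $n$ in its image carry patterns of $X$. So Lemma~\ref{lem:search} applies.

Given an effectively closed $Z$, add a letter $\#$, and let $X$ be defined over $B\cup\{\#\}$ by the forbidden patterns of $Z$. The letter $\#$ is safe, so $X$ is a retract of some $\Omega(\ca F)$. Then $\Omega(\ca F)\cap B^\ZZd=X\cap B^\ZZd=Z$. The converse holds because limit sets are effectively closed.
\end{proof}

By Lemma~\ref{lem:repair} and the proof of Lemma~\ref{lem:necessary}, the two dynamical conditions of Theorem~\ref{thm:one} are together equivalent to the following one, which makes sense in every dimension.
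\begin{itemize}
\item[$(*)$] For each $n$, some factor $Y$ of a full shift satisfies $X\subseteq Y$ and $L_n(Y)=L_n(X)$.
\end{itemize}
In the plane there is a further obstruction. Our example imitates a ray spiraling onto a circle, and uses a standard argument on height functions (see \cite{Sch95} for the theory of such cocycles).

\begin{proposition}
Some effectively closed subshift on $\ZZ^2$ satisfies $(*)$ and is not a factor of any limit set.
\end{proposition}
\begin{proof}
A configuration has a color layer $c$ with values in $\ZZ/3\ZZ$, and three binary layers $g_i$ indexed modulo~$3$. For $m\geq2$, let $\Lambda_m$ be the set of translates of the indicator function of $(m\ZZ)^2$. Let $Z_m$ be the set of configurations in which $c$ takes only the values $m$ and $m+1$, $g_m\in\Lambda_m$ and $g_{m+1}\in\Lambda_{m+1}$. Let $X$ be the closure of $\bigcup_mZ_m$. For $m>n$, the set $L_n(\Lambda_m)$ consists of the patterns with at most one~$1$, so $L_n(Z_m)$ depends only on $m$ modulo~$3$. Hence $L_n(X)$ is computable, and $X$ is effectively closed.

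\emph{Condition $(*)$.} Fix $n\geq2$ and put $N=n+3$. Let $\Lambda'_j=\Lambda_j$ for $j\leq n$. For $j>n$, let $\Lambda'_j$ be the set of layers with at most one $1$ in each square of side $n$. Define $Z'_m$ from the $\Lambda'_j$ as above. Then $L_n(Z'_m)=L_n(Z_m)$ and $X\subseteq Z'_2\cup\dots\cup Z'_N$.

We define a block map whose input consists of a layer $\lambda$ with values in $\{2,\dots,N\}$ and of binary layers $\alpha,\beta,\gamma_2,\dots,\gamma_{N+1}$. For $j>n$, erase from $\gamma_j$ every $1$ that shares a square of side $n$ with another one. Reset $\lambda(v)$ to $N$ whenever, for some $j\leq n$, the pattern of $\gamma_j$ on $v+[0,n)^2$ is not in $L_n(\Lambda_j)$. The number
\[
\mu(v)=\max_w\Bigl(\lambda(w)-\frac{\|v-w\|}{4n}\Bigr)\in[2,N]
\]
depends only on a bounded neighborhood of $v$. With $m$ an integer, output at $v$
\[
(c,g_m,g_{m+1},g_{m+2})=
\begin{cases}
(m+\alpha,\gamma_m,\gamma_{m+1},\beta)&\text{if }|\mu(v)-m|\leq\frac14,\\
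(m+1,\gamma_m,\gamma_{m+1},\gamma_{m+2})&\text{if }\frac14<\mu(v)-m<\frac34.
\end{cases}
\]
Taking $\lambda$ constant and all $\gamma_j\in\Lambda'_j$ shows that the image contains every $Z'_m$, hence $X$. For an arbitrary input and a cell $v$, let $m$ be an integer nearest to $\mu(v)$. On $v+[0,n)^2$ we have $|\mu-m|<\frac34$, so there $c\in\{m,m+1\}$, $g_m=\gamma_m$ and $g_{m+1}=\gamma_{m+1}$. Either $\lambda(v)$ was not reset, or $m=N>n$. In both cases the output on this square is in $L_n(Z'_m)\subseteq L_n(X)$.

\emph{The obstruction.} Suppose that $X$ is a factor of a limit set. As in Lemma~\ref{lem:necessary}, it is the intersection of a decreasing sequence of factors $Y_t$ of full shifts. Choose $t_0$ with $L_2(Y_{t_0})=L_2(X)$. In a configuration of $Y_{t_0}$, each square of side $2$ has at most two colors. So there is a \emph{height} $\eta:\ZZ^2\to\ZZ$, congruent to $c$ modulo~$3$ and changing by at most $1$ along each edge of the grid. It is unique up to adding a multiple of~$3$.

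Let $r$ be the radius of a block map from a full shift onto $Y_{t_0}$. Given a row of a configuration of $Y_{t_0}$, make a preimage constant at distance more than $r$ from this row. In the new image this row is unchanged, and the row $2r+1$ steps above it is uniform. So heights along a row differ by at most $4r+2$. The same holds for columns. Thus any two heights in a configuration of $Y_{t_0}$ differ by at most $K=8r+4$.

Let $R=K+2$. Say that a cell $w$ has \emph{period} $m\geq2$ if the pattern of the layer $g_{c(w)}$ on the ball of radius $R$ around $w$ appears in $\Lambda_m$. If $m\leq R$, this pattern is not constant and $w$ has no other period. Choose $t\geq t_0$ with $L_{2R+3}(Y_t)=L_{2R+3}(X)$. As a factor of a full shift containing $X$, the subshift $Y_t$ has a configuration with both a cell $u$ of color $2$ and period $2$, and a uniform ball of radius $R$. Normalize $\eta(u)=2$, so that $\eta\leq R$ everywhere.

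Suppose that $w$ has period $\eta(w)$, as $u$ does, and let $w'$ be joined to $w$ by an edge. The ball of radius $R+1$ around $w$ appears in some $Z_j$. So $w$ and $w'$ have periods $i,i'\in\{j,j+1\}$, congruent to their respective colors. By uniqueness $i=\eta(w)$, and then $i'=\eta(w')$. By induction every cell $w$ has period $\eta(w)\leq R$. This is false at the center of the uniform ball.
\end{proof}

In Section~\ref{registers}, the lines carrying $\ca C$ never had to be aligned with each other. This allows us to leave $\ZZd$ altogether. On a finitely generated group $G$, a block map has the form $H(x)(v)=h(x(vu_1),\dots,x(vu_m))$. A sequence of CAs is computable if an algorithm gives the tables $h$ and the elements $u_i$ as words in the generators. Nothing is assumed about the word problem.

\begin{theorem}
Theorem~\ref{thm:all} holds with $\ZZd$ replaced by any infinite finitely generated group $G$.
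\end{theorem}
\begin{proof}
Only the definition of $\ca F$ has to be adapted. By a theorem of Seward \cite{Sew14}, there is a bijection $\vartheta$ of $G$ without finite orbits such that $v^{-1}\vartheta(v)$ takes finitely many values. Let $S$ be a finite symmetric generating set containing these values and the identity.

Add to each ordinary state of $\ca C$ a left and a right pointer in $S$. A cell $w$ \emph{follows} $v$ if both are ordinary, the right pointer of $v$ leads to $w$ and the left pointer of $w$ leads to $v$. This relation divides $G$ into paths and cycles. We run $\ca C$ along them, reading the missing cells beyond the end of a path as inert. A path then behaves as an interval of $\ZZ$ surrounded by inert cells, and a cycle as a periodic configuration. Pointers never change, except that a cell loses them when it flashes. This has no effect, as the cell is then walled on both sides and has no head. So parts (b) and (c) of Lemma~\ref{lem:countdown} hold at every cell. Part (a) holds when the pointers follow $\vartheta$.

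For the second layer, the neighbors of $v$ are the elements of $vS$, and we use the word metric. For $s\in S$, the instruction $\op{move}_s$ is $x(v):=x(vs)$. Let $r_n$ bound the lengths of the words $u_i$ describing $H_n$. The second part of $P_n$ runs over all tuples $p\in A^m$, and it fetches $x(vu_i)$ by the moves given by the letters of $u_i$, from last to first. The proofs of Lemmas~\ref{lem:program}, \ref{lem:lower} and~\ref{lem:upper} are unchanged.
\end{proof}

Our theorems do not classify limit sets up to conjugacy. The limit set we build also contains the working configurations of $\ca F$, so it may have a larger entropy than $X$ and, unlike in \cite{BCV14}, its Turing degrees are not controlled. We do not know whether the limit set in Theorem~\ref{thm:one} can always be chosen with the entropy of $X$. Nor do we know whether, for $d\geq2$, the intersection of any computable decreasing sequence of factors of full shifts is a factor of a limit set.

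\end{document}
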